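\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RT}{R^{\top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linearly reinforced adic systems]
{The ergodic measures of linearly reinforced adic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{adic transformation, invariant measure, urn model, Lotka--Volterra equations, singular spectrum}

\begin{abstract}
We determine all ergodic invariant measures of the Bratteli--Vershik systems on $\Z_+^d$ with edge multiplicities $c+Rv$. Here $R$ is any positive matrix, or any nonnegative matrix whose zeros fill disjoint diagonal blocks. The matrix need not be balanced, and nothing is assumed about the support of the measure or the direction of its paths. The ergodic measures correspond one-to-one to the points of a simplex at which the solution of a Lotka--Volterra system satisfies an integrality condition. We also show that the fully supported ergodic measures, among them the symmetric measure of the Euler adic, have singular spectrum.
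\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$, a vector $c\in(0,\infty)^d$ and a nonnegative $d\times d$ matrix $R$. The {\em urn graph} has vertices $v\in\Z_+^d$, with
\[
\ell_j(v)=c_j+\sum_kR_{jk}v_k
\]
edges from $v$ to $v+e_j$. Multiplicities that are not integers are read as weights. The indices $j$ are called {\em colors}, and $|v|=\sum_j|v_j|$ is the level of $v$. We assume throughout:

\smallskip
\noindent$(\star)$ {\em There are disjoint sets of colors, called neutral classes, such that $R_{jk}=0$ if and only if $j$ and $k$ lie in the same neutral class.}
\smallskip

There may be no neutral class at all. Every matrix with positive entries off the diagonal satisfies $(\star)$. So do the matrices of the Pascal graphs ($R=0$) and of the multidimensional Euler graphs of \cite{PV2}. The Euler graph itself has $d=2$ and $\ell(v)=(1+v_2,1+v_1)$.

Let $\Delta=\{p\in[0,\infty)^d: c\cdot p=1\}$. For $p\in\Delta$ let $(y,m)=(y^p,m^p)$ solve
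\begin{equation}\label{ode}
y_j'=-y_j\,(\RT y)_j,\qquad m_j'=y_j\,\ell_j(m),\qquad y(0)=p,\quad m(0)=0 .
\end{equation}
We shall see that for each vertex $v\neq0$ there is exactly one $p(v)\in\Delta$ with $m^{p(v)}(|v|)=v$. We prove that the ergodic invariant measures of the urn graph are parametrized by
\[
\cE=\{p\in\Delta:\ m^p_j(\infty)\in\{0,1,2,\dots,\infty\}\ \text{ for every } j\}.
\]

Urn graphs are the diagrams that Frick and Petersen \cite{FP2} attach to reinforced walks on a graph with one vertex and $d$ loops. In probabilistic terms, the problem is to find the minimal space-time Martin boundary of an urn scheme, as Blackwell and Kendall \cite{BK} did for P\'olya's urn. For the Euler graph, the symmetric measure was shown to be ergodic in \cite{BKPS}, and to be the only fully supported ergodic measure in \cite{FP1,GO,PV1}. Gnedin and Olshanski \cite{GO} found the other ergodic measures as well. Further planar graphs are treated in \cite{GP,G}.

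Petersen and Varchenko \cite{PV1} developed their proof with higher dimensions in view. In \cite{PV2} they obtained path count asymptotics along one axis, and observed that the planar tools (recurrence, coding by permutations, left-to-right monotonicity) are lost when $d>2$. We use none of these tools, and no closed formula for the path counts.

We recall the general setting. Let $\dim(w,v)$ be the total weight of the paths from $w$ to $v$, the weight of a path being the product of the $\ell_j$ along it. A probability measure $\mu$ on infinite paths $x=(x_0=0,x_1,\dots)$ is {\em central} if the probability of each initial segment ending at $w$ is its weight times a number $h(w)$. Then $h$ is {\em harmonic}: $h(w)=\sum_j\ell_j(w)h(w+e_j)$. The measure is {\em ergodic} if its tail field is trivial, and {\em fully supported} if $h>0$. For integer data, choosing uniformly among parallel edges identifies the central measures with the tail-invariant (adic-invariant) measures of the Bratteli diagram.

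The {\em bridge} to $v$ gives each path from $0$ to $v$ a probability proportional to its weight. Bridges to vertices tending to infinity have subsequential limits, and these are central. We use the following standard fact \cite{V,VK}. For every central measure the limits
\begin{equation}\label{ratio}
h_x(w)=\lim_{n\to\infty}\frac{\dim(w,x_n)}{\dim(0,x_n)}
\end{equation}
exist almost surely, and they are the harmonic functions of its ergodic components. In particular $\mu$ is ergodic if and only if $h_x=h$ almost surely.

\begin{thm}\label{main}
For each $p\in\cE$ there is exactly one central measure $\mu_p$ under which $p(x_n)\to p$ almost surely. The measures $\mu_p$ are ergodic, and every ergodic central measure is one of them. Under $\mu_p$, the $j$th coordinate of $x_n$ tends to $m_j^p(\infty)$ almost surely, and $(x_n-m^p(n))/n\to0$ in probability.
\end{thm}

\begin{cor}\label{full}
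The fully supported ergodic measures correspond one-to-one to the $p\in\Delta$ with $\int_0^\infty t\,y^p_j(t)\,dt=\infty$ for every $j$. Thus unique fully supported ergodicity holds if and only if there is exactly one such $p$.
\end{cor}

Our second theorem concerns the adic transformation, which sends a path to its successor in the order induced by orders on the edges entering each vertex.

\begin{thm}\label{sing}
Let $R\ne0$ and $c$ have integer entries, and order the edges entering each vertex so that parallel edges are consecutive. For every fully supported ergodic measure, the adic transformation has purely singular spectrum. In particular this holds for the Euler adic with its symmetric measure.
\end{thm}

Several ideas below come from elsewhere. Urns were embedded in branching processes by Athreya and Karlin \cite{AK}, and were tied to differential systems by Flajolet, Dumas and Puyhaubert \cite{FDP}. Lemma \ref{count} is an order statistic property in the sense of \cite{C}. The point $p(v)$ is a maximum likelihood estimate, and the use of exponential families in boundary problems is classical \cite{L}. Ergodic measures are obtained by conditioning on a limit variable in \cite{GP}. The proof of Theorem \ref{sing} adapts Bourgain's $L^1$ method \cite{B}.

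Section \ref{sec-ode} treats the system \eqref{ode}. Section \ref{sec-birth} expresses path counts through a birth process, for which Sections \ref{sec-char} and \ref{sec-limit} give a local limit theorem. Section \ref{sec-neutral} handles the paths to which that theorem does not apply. Theorem \ref{main} is proved in Section \ref{sec-proof} and Theorem \ref{sing} in Section \ref{sec-sing}. Examples are given in Section \ref{sec-ex}.

\section{The differential equations}\label{sec-ode}

The letters $C$ and $\eps$ denote positive constants that may change from line to line. Put $r=\RT y$ and $Y=\operatorname{diag}(y)$. Differentiation shows that $y\cdot\ell(m)$ is constant. Hence
\[
y\cdot\ell(m)=1,\qquad |m(t)|=t .
\]
Since $|y|'\ge-C|y|^2$, we always have $|y(t)|\ge\eps/(1+t)$.

\begin{lem}\label{pairing}
Let $p\ne\tilde p$ have the same support. Put $\lambda_j=\log(\tilde y_j/y_j)$ on that support, $\lambda_j=0$ off it, and $D=\lambda\cdot(\tilde m-m)$. Then
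\begin{equation}\label{Dprime}
D'=\sum_j m_j'(e^{\lambda_j}-1-\lambda_j)+\sum_j\tilde m_j'(e^{-\lambda_j}-1+\lambda_j).
\end{equation}
So $D(t)$ is nondecreasing, and positive for $t>0$.
\end{lem}

\begin{proof}
We have $\lambda'\cdot(\tilde m-m)=-(\tilde y-y)\cdot(\ell(\tilde m)-\ell(m))$. Adding $\lambda\cdot(\tilde m'-m')$ gives \eqref{Dprime}. Also $D(0)=0$ and $D'(0)>0$.
\end{proof}

For $T>0$ the map $p\mapsto m^p(T)$ from $\Delta$ to the simplex $\{v\ge0:|v|=T\}$ is continuous and preserves supports. A continuous map of simplices that takes each face into the corresponding face is onto, and our map is injective by the lemma. So $p(v)$ is well defined.

We call $p$ {\em regular on $[0,T]$} if, for all $j$ and all $t\le T$,
\begin{equation}\label{reg}
|y(t)|\le\frac{C}{1+t},\qquad r_j(t)\ge\frac{\eps}{1+t},\qquad \ell_j(m(t))\ge\eps(1+t).
\end{equation}
Then $m_j'$ is comparable to $(1+t)y_j$. A sequence is {\em uniformly} regular if it satisfies \eqref{reg} with fixed constants, and ``regular'' alone refers to $[0,\infty)$.

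For a neutral class $N$ put $J_N(v)=\sum_{j\notin N}v_j$. By $(\star)$, $\ell_j(v)$ is comparable to $1+J_N(v)$ if $j\in N$, and to $1+|v|$ if $j$ is in no neutral class. We say that $p$ is {\em captured} by $N$ if $y$ and $m'$ converge exponentially fast as $t\to\infty$, and their limits are positive exactly at the $j\in N$ with $p_j>0$. In that case $J_N(m)$ is bounded, so $p$ is not regular.

\begin{lem}\label{dich}
{\rm(a)} Every $p$ is regular or captured.

{\rm(b)} If $T_n\to\infty$ and $\liminf J_N(m^{p_n}(T_n))/T_n>0$ for every $N$, then the $p_n$ are uniformly regular on $[0,T_n]$ for large $n$.

{\rm(c)} If $T_n\to\infty$ and $J_N(m^{p_n}(T_n))$ is bounded, then for large $n$ the $p_n$ are captured by $N$, with exponential bounds uniform in $n$.
\end{lem}

\begin{proof}
Let the nonzero entries of $R$ lie in $[\delta,M]$, where $\delta>0$. Fix $N$ and put $\varphi=\sum_{j\in N}y_j$ and $\psi=\sum_{j\notin N}y_j$. Then $\delta\psi\le r_j\le M\psi$ for $j\in N$, and $\delta\varphi\le r_j\le M|y|$ for $j\notin N$.

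Suppose first that $\psi\ge\eps|y|$ on $[0,T]$. Then $J=J_N(m)$ satisfies
\[
J'\ge\eps\psi\,(1+t-J)\ge\eps\,\frac{1+t-J}{1+t},
\]
whence $J(t)\ge\eps t$ on $[0,T]$. If the supposition holds for every $N$, then $r_j\ge\eps|y|$ for all $j$. This gives $|y|'\le-\eps|y|^2$, and \eqref{reg} follows.

Let $\tau$ be the first time at which $\psi\le\delta\varphi/2M$. If $\tau=\infty$ for every $N$, then $p$ is regular. Suppose $\tau<\infty$. We have $(\psi/\varphi)'\le-\psi(\delta-M\psi/\varphi)$, so $(\psi/\varphi)'\le-\delta\psi/2$ after $\tau$, and $\int_\tau^\infty\psi\le1/M$. Hence for $t\ge\tau$
\[
y_j(t)\ge y_j(\tau)/e\quad(j\in N),\qquad \psi(t)\le\psi(\tau)e^{-\delta\varphi(\tau)(t-\tau)/e}.
\]
As $\varphi(\tau)\ge\eps/(1+\tau)$, the point $p$ is captured, with exponential bounds that depend only on an upper bound for $\tau$. This proves (a). It also proves (c), because $J(t)\ge\eps t$ for $t\le\tau$.

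For (b), suppose $\tau<T$ and $J(T)\ge\eps T$. From $y\cdot\ell(m)=1$ we get $\varphi(T)\le C/T$, so $|y(\tau)|\le C/T$. For large $T$ this forces $\tau>0$, so $\psi(\tau)=\delta\varphi(\tau)/2M$. On $[\tau,T]$ we then have $\psi\ge\psi(\tau)e^{-M|y(\tau)|T}\ge\eps|y|$. So $\psi\ge\eps|y|$ on all of $[0,T]$.
\end{proof}

\section{A birth process that counts paths}\label{sec-birth}

Given $p$, let $V(t)$ be the Markov process that jumps from $v$ to $v+e_j$ at rate $y_j(t)\ell_j(v)$. Write $P_{s,w}=P^p_{s,w}$ for its law given $V(s)=w$, and $P_w=P_{0,w}$. This is a branching process. Individuals of color $j$ immigrate at rate $c_jy_j$, and are born to each individual of color $k$ at rate $R_{jk}y_j$. We write $p^w=\prod_j p_j^{w_j}$.

\begin{lem}\label{count}
For $v\ge w$ and $n=|v|-|w|$,
\begin{equation}\label{formula}
p^wP_w(V(T)=v)=\dim(w,v)\,\frac{T^n}{n!}\,y(T)^v\exp\Big(-\int_0^Tc\cdot y\Big).
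\end{equation}
Given $V(T)=v$, each path from $w$ to $v$ has probability proportional to its weight, and the jump times are an independent uniform sample from $[0,T]$.
\end{lem}

\begin{proof}
The total jump rate is $c\cdot y+r\cdot V$. So the density of a trajectory with jumps of colors $j_1,\dots,j_n$ at times $t_1<\dots<t_n$ is the weight of its path times
\[
\exp\Big(-\int_0^T(c\cdot y+r\cdot w)\Big)\prod_k y_{j_k}(t_k)\exp\Big(-\int_{t_k}^Tr_{j_k}\Big).
\]
By \eqref{ode}, $y_j(t)\exp(-\int_t^Tr_j)=y_j(T)$ for every $t$. Both claims follow.
\end{proof}

Let $m^{s,w}(t)=E_{s,w}V(t)$. Let $\rho^-(s,w)$ and $\rho^+(s,w)$ be the least and greatest of the ratios $\ell_j(w)/\ell_j(m(s))$. Both $\ell(m^{s,w})$ and $\ell(m)$ solve $\ell'=RY\ell$, whose coefficients are nonnegative. Therefore
\begin{equation}\label{rho}
\rho^-\ell(m(t))\le\ell(m^{s,w}(t))\le\rho^+\ell(m(t)),\qquad t\ge s.
\end{equation}

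A {\em solution} will mean a solution of $q'=-\RT Yq$. For a solution $q$ put
\[
Z_t(q)=q(t)\cdot(V(t)-m(t)),\qquad I_s^T(q)=\int_s^T\sum_jm_j'q_j^2\,dt .
\]
The drift of $Z_t(q)$ vanishes, so it is a martingale with jumps $q_j(t)$. By \eqref{rho} its variance at time $T$ under $P_{s,w}$ is at most $\rho^+I_s^T(q)$. The vector $r$ is a solution, and we put
\[
W_t=1+Z_t(r)=y(t)\cdot\ell(V(t))>0.
\]

In the next three lemmas $p$ is regular on $[0,T]$. The constants depend on $p$ and $T$ only through those in \eqref{reg}.

\begin{lem}\label{linear}
Let $s\le t\le T$.

{\rm(a)} Every solution satisfies $|q(t)-q(s)|^2\le CI_s^t(q)/(1+s)$.

{\rm(b)} If $-g'=\RT Y(g+f)$ and $g(T)=0$, then
\[
g_j(s)\le\frac{C}{1+s}\int_s^T\sum_km_k'\max(f_k,0)\,dt.
\]

{\rm(c)} There is $\gamma\in(0,1/2)$ such that $V_j(T)-W_Tm_j(T)=Z_T(\bar q)$ for a solution with $|\bar q(s)|\le C\big(\frac{1+T}{1+s}\big)^{1-\gamma}$. Hence $I_0^T(\bar q)\le C(1+T)^{2-2\gamma}$.
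\end{lem}

\begin{proof}
(a) Use $|q'|\le C\sum_j m_j'|q_j|/(1+t)$, the identity $\sum_j m_j'=1$, and the Cauchy--Schwarz inequality.

(b) Define $\Phi$ by $q(s)=\Phi(s,t)q(t)$ for all solutions. Its entries are nonnegative. Since $\Phi(s,t)r(t)=r(s)$, they are at most $C(1+t)/(1+s)$. Now use $g(s)=\int_s^T\Phi(s,t)\RT Yf\,dt$.

(c) Let $y_l(t)$ be the largest coordinate of $y(t)$, and let $j$ be any color. By \eqref{reg} there is $k$ with $R_{kj}y_k(t)\ge\eps/(1+t)$. By $(\star)$, either $R_{lj}>0$ or $R_{lk}>0$. The coordinates of $y$ change by bounded factors on $[t,2t+1]$. So the first or second order term in the series for $\Phi$ gives $\Phi(t,2t+1)_{jl}\ge\eps$.

The ratios $q_k/r_k$ are transported backward by the stochastic matrices $\Phi(s,t)_{jk}r_k(t)/r_j(s)$. By the bound just proved, the interval they span shrinks by a fixed factor from time $2t+1$ to time $t$. Taking $q(T)=e_j$, we obtain a number $\alpha=O(1+T)$ with
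\[
|q(s)-\alpha r(s)|\le C\Big(\frac{1+T}{1+s}\Big)^{1-\gamma}.
\]
Every solution satisfies $(q\cdot m)'=q\cdot Yc$. Apply this to $q-\alpha r$ and use $r\cdot m=1-c\cdot y$. The result is $\alpha=m_j(T)+O((1+T)^{1-\gamma})$. So $\bar q=q-m_j(T)r$ has the required properties.
\end{proof}

If $p$ is regular, then $I_0^\infty(r)<\infty$, so $W_t$ converges in $L^2$ to some $W\ge0$. By (c), under every $P_{s,w}$,
\begin{equation}\label{lln}
|V(t)|/t\to W\quad\text{and}\quad\rho^\pm(t,V(t))\to W\qquad\text{in }L^2 .
\end{equation}

\section{Characteristic functions}\label{sec-char}

Fix $\xi\in\R^d$, and let $q$ be the solution with $q(T)=\xi$. Take one individual of color $j$ at time $t$, and sum $\xi_{\rm color}$ over it and its descendants born in $(t,T]$. This {\em family sum} has mean $q_j(t)$. Its characteristic function at $1$ is $e^{\beta_j(t)}$, where
\[
-\beta'=\RT Y(e^\beta-1),\qquad\beta(T)=i\xi
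\]
and functions act coordinatewise. Thus
\begin{equation}\label{char}
E_{s,w}e^{i\xi\cdot V(T)}=\exp\Big(w\cdot\beta(s)+\int_s^Tc\cdot Y(e^\beta-1)\Big).
\end{equation}
The covariance of $V(T)$ may have eigenvalues of very different sizes. The next lemma bounds \eqref{char} on the whole torus in terms of the form $I_s^T$ itself.

\begin{lem}\label{decay}
There is $\eps_0>0$ such that, if $|\xi_j|\le4$ for all $j$, then
\[
|E_{s,w}e^{i\xi\cdot V(T)}|\le\Big(1+\frac{I_s^T(q)}{C(1+s)}\Big)^{-\eps_0\min_j\ell_j(w)} .
\]
\end{lem}

\begin{proof}
Write $\beta=-a+ib$, $\chi_j=1-e^{-a_j}\cos b_j\geq0$ and $\Lambda=\int_s^Ty\cdot\chi$. Then $-a'=\RT Y\chi$, and the modulus of \eqref{char} is $\exp(-\int_s^T\ell(w)\cdot Y\chi)$. So it suffices to prove
\begin{equation}\label{goal}
I_s^T(q)\le C(1+s)\Lambda e^{C\Lambda}.
\end{equation}

We first bound $K=\int_s^T\sum_j m_j'(1-\cos b_j)$. Let $S=\sum_j a_j$, so that $S\le C\Lambda$ on $[s,T]$, and let $g_j=e^S(1-e^{-a_j})$. Since $-S'\ge-a_j'\ge0$, we have $-g'\ge e^S\RT Y\chi$. Also $e^S\chi_j-g_j\ge1-\cos b_j$. Hence
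\[
-(g\cdot m)'\ \ge\ e^S\chi\cdot YRm-g\cdot m'\ \ge\ \sum_jm_j'(1-\cos b_j)-e^S\chi\cdot Yc .
\]
Integrate over $[s,T]$, using $g(T)=0$ and $|m(s)|=s$. This gives
\[
\kappa:=K/(1+s)\le C\Lambda e^{C\Lambda}.
\]

Since $\chi_j\le a_j+1-\cos b_j$, Lemma \ref{linear}(b) gives $a_j(t)\le CK/(1+t)$. So $\int_s^T\sum m_j'a_j^2\le CK\kappa$.

Next, $-b'=\RT Y(e^{-a}\sin b)$. As in Lemma \ref{linear}(a), this gives $|b(t)-\xi|^2\le CK/(1+t)$. Thus $|b|^2\le C(1+\kappa)$ on $[s,T]$. For $t\ge CK$ we even have $|b_j|\le5$, and so $b_j^2\le C(1-\cos b_j)$. Splitting the integral at $CK$, we get $\int_s^T\sum m_j'b_j^2\le CK(1+\kappa)$.

Finally, $q-b$ satisfies the equation of Lemma \ref{linear}(b) with $f=b-e^{-a}\sin b$. Here $|f_j|\le a_j|b_j|+|b_j|^3$, so
\[
|q(t)-b(t)|\le CK(1+\kappa)^{3/2}/(1+t).
\]
Altogether $I_s^T(q)\le CK(1+\kappa)^4$, which implies \eqref{goal}.
\end{proof}

Call a vertex $w$ {\em deep} if $\eps_0\min_j\ell_j(w)\ge2d$. Successors of deep vertices are deep. A path along which every $J_N$ tends to infinity is eventually deep, whatever the value of $\eps_0$.

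\begin{lem}\label{late}
Suppose $I_s^T(q)\le M$ and $s$ is large in terms of $M$. Then $E_{s,w}e^{i\xi\cdot V(T)}$ is the exponential of
\[
i\xi\cdot m^{s,w}(T)+\int_s^T\sum_jy_j\ell_j(m^{s,w})(e^{iq_j}-1-iq_j)\,dt+O_M(\rho^+s^{-1/2}).
\]
\end{lem}

\begin{proof}
Integrate the derivative of $\beta\cdot m^{s,w}$ and substitute in \eqref{char}. This gives the formula with $\beta$ in place of $iq$ and no error term. The variances of the family sums satisfy the equation of Lemma \ref{linear}(b) with $f_j=q_j^2$, so they are at most $CM/(1+t)$. Hence $|e^{\beta_j}-e^{iq_j}|\le CM/(1+t)$. By continuity from $t=T$, also $|\beta-iq|\le CM/(1+t)$. Replacing $\beta$ by $iq$ therefore costs at most
\[
C_M\rho^+\int_s^T\sum_j m_j'\Big(|q_j|+\frac1t\Big)\frac{dt}{t}=O_M(\rho^+s^{-1/2}).\qedhere
\]
\end{proof}

\section{Limit theorems}\label{sec-limit}

In this section $p$ is regular. Put
\[
B=\{j:m_j(\infty)<\infty\},\qquad F=\{\text{solutions }q:\ q(\infty)=0,\ I_0^\infty(q)<\infty\}.
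\]
By Lemma \ref{linear}(a), $|q(t)|^2\le CI_t^\infty(q)/(1+t)$ for $q\in F$. So each $I_s^\infty$ is positive definite on $F$. The limits $Z(q)=\lim Z_t(q)$ define a random element $Z$ of the dual space $F^*$. We have $r\in F$ and $W=1+Z(r)$. A subscript $B$ denotes restriction to the coordinates in $B$.

Let $q^\theta$ be the solution with $q^\theta(T)=\theta$. If $m_j(T)\le M$ on the support of $\theta$, then Lemma \ref{linear}(b) with $f=\theta$ gives
\begin{equation}\label{theta}
|q^\theta(t)-\theta|\le C_M|\theta|/(1+t),\qquad I_0^T(q^\theta)\le C_M|\theta|^2 .
\end{equation}

\begin{prop}\label{density}
For deep $w$, the pair $(Z,V_B(\infty))$ has under $P_{s,w}$ a continuous density $f_{s,w}(z,k)$ on $F^*\times\Z^B$. Write $f_w=f_{0,w}$.

{\rm(a)} If $z(r)=0$, then $w\mapsto p^wf_w(z,k)$ is harmonic on the deep vertices.

{\rm(b)} Let $k\in\Z_+^B$, and let $w_s$ equal $k$ on $B$ and $\lfloor m(s)\rfloor$ off $B$. For large $s$, the vertex $w_s$ is deep and $f_{w_s}(0,k)>0$.
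\end{prop}

\begin{proof}
Let $q\in F$ and $\theta\in[-\pi,\pi]^B$. Apply Lemma \ref{decay} to $\xi=q(T)+\theta$, use \eqref{theta}, and let $T\to\infty$. We get
\begin{equation}\label{fourier}
|E_{s,w}e^{iZ(q)+i\theta\cdot V_B(\infty)}|\le\Big(1+\frac{(I_s^\infty(q)-C)_+}{C(1+s)}\Big)^{-\eps_0\min_j\ell_j(w)}.
\end{equation}
This is integrable, so there is a continuous density.

(a) By \eqref{formula} and decomposition of paths according to their first step,
\[
\frac{|v|-|w|}{T}\,p^wP_w(V(T)=v)=\sum_j\ell_j(w)p^{w+e_j}P_{w+e_j}(V(T)=v).
\]
Sum this against a bounded continuous function of $(Z_T|_F,V_B(T))$ and use \eqref{lln}. We obtain $(1+z(r))\,p^wf_w=\sum_j\ell_j(w)p^{w+e_j}f_{w+e_j}$.

(b) The difference $w_s-m(s)$ is bounded. So $\rho^\pm(s,w_s)\to1$ and $\min_j\ell_j(w_s)\ge\eps s$. Identify $F$, with the form $I_s^\infty$, with a Euclidean space, writing $q=q_\zeta$. Then $|q_\zeta(t)|\le C|\zeta|s^{-1/2}$ for $t\ge s$. By Lemma \ref{late}, $E_{s,w_s}e^{iZ(q_\zeta)}\to e^{-|\zeta|^2/2}$. By \eqref{rho}, $V_B(\infty)=k$ with probability tending to $1$.

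In these coordinates \eqref{fourier} is at most $C(1+|\zeta|^2)^{-d}$ for all large $s$. Fourier inversion and dominated convergence give $f_{s,w_s}(0,k)>0$ for large $s$. Finally, $f_w\ge P_w(V(s)=w)f_{s,w}$.
\end{proof}

We now let the parameter vary. Suppose that $p_n\to p$, $T_n\to\infty$, and the $p_n$ are uniformly regular on $[0,T_n]$. Write $m^n=m^{p_n}$. Suppose that $m^n_j(T_n)\to u_j<\infty$ for $j$ in a set $B_0$, and $m^n_j(T_n)\to\infty$ for $j$ in its complement $U$. Then $B_0\subset B$, and
\[
\kappa_j=u_j-m_j(\infty)\ge0,\qquad j\in B_0.
\]

Consider the solutions for $p_n$ whose value at $T_n$ is supported on $U$. For $j\in U$ and $t=m_j^n(T_n)/2$, we have $m_j^n(T_n)-m_j^n(t)\ge t$. So $q_j^2\le I_t^{T_n}(q)/t$ somewhere on $[t,T_n]$. With Lemma \ref{linear}(a) this gives, for each fixed $s$,
\begin{equation}\label{small}
|q(t)|^2\le CI_s^{T_n}(q)\Big(\frac1{1+t}+o(1)\Big),\qquad s\le t\le T_n ,
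\end{equation}
uniformly in $q$ and $t$ as $n\to\infty$. In particular $I_0^{T_n}$ is positive definite on these solutions, and $I_0^{T_n}\le C_sI_s^{T_n}$ on them.

Parametrize them linearly as $q^n_\zeta$, $\zeta\in\R^U$, so that $I_0^{T_n}(q_\zeta^n)=|\zeta|^2$. (For $\zeta$ we use the Euclidean norm.) Define $X_n(v)\in\R^U$ by
\[
\zeta\cdot X_n(v)=q_\zeta^n(T_n)\cdot(v-m^n(T_n)).
\]
By \eqref{small} we may pass to a subsequence along which $q^n_\zeta\to A\zeta$ locally uniformly, for a linear map $A:\R^U\to F$. The quadratic form $Q(\zeta)=|\zeta|^2-I_0^\infty(A\zeta)$ is nonnegative. The form $Q$ and the numbers $\kappa_j$ record what escapes to infinite time.

Let $\Gamma$ be a centered Gaussian vector with covariance $Q$, independent of $V$. Given $V$ and $\Gamma$, let $\Pi_j$, $j\in B_0$, be independent Poisson variables with means $W\kappa_j$.

\begin{thm}\label{llt}
Along this subsequence, the law of $(X_n(V(T_n)),V_{B_0}(T_n))$ under $P^{p_n}_{s,w}$ converges to the law of
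\begin{equation}\label{limit}
(A^*Z+\sqrt W\,\Gamma,\ V_{B_0}(\infty)+\Pi)
\end{equation}
under $P^p_{s,w}$. If all $p_n=p$, the convergence holds jointly with $(Z,V_B(\infty))$. For deep $w$ the vector \eqref{limit} has a bounded continuous density $g_{s,w}$, and
\[
\sup_v\big|D_nP^{p_n}_{s,w}(V(T_n)=v)-g_{s,w}(X_n(v),v_{B_0})\big|\to0,
\]
where the numbers $D_n>0$ do not depend on $s$ or $w$.
\end{thm}

\begin{proof}
Fix $\zeta$ and $\theta\in[-\pi,\pi]^{B_0}$. Condition on the process up to a large time $t$, and apply Lemma \ref{late} to $q=q_\zeta^n+q^\theta$. We let first $n$ and then $t$ tend to infinity. For fixed $t$, the law of $V(t)$ converges to its law under $P^p_{s,w}$.

By \eqref{theta} and \eqref{small}, $q$ is uniformly close to $\theta$ on $[t,T_n]$, and
\[
\int_t^{T_n}\sum_{j\in U}(m^n_j)'q_j^2\to Q(\zeta),\qquad\int_t^{T_n}(m_j^n)'\to\kappa_j\quad(j\in B_0).
\]
By \eqref{rho} and \eqref{lln}, the conditional mean rates are asymptotically $W(m_j^n)'$. So the conditional expectation of $e^{i\zeta\cdot X_n(V(T_n))+i\theta\cdot V_{B_0}(T_n)}$ tends in probability to
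\[
\exp\Big(iZ(A\zeta)+i\theta\cdot V_{B_0}(\infty)-\tfrac12WQ(\zeta)+W\sum_{j\in B_0}\kappa_j(e^{i\theta_j}-1)\Big).
\]
This proves convergence in law. It also proves joint convergence, since $(Z,V_B(\infty))$ is a limit of functions of $V(t)$.

By \eqref{small}, the sets $\{\zeta:q_\zeta^n(T_n)\in[-\pi,\pi]^U\}$ exhaust $\R^U$. On them, Lemma \ref{decay} and \eqref{theta} bound the characteristic functions by $C_s(1+|\zeta|^2)^{-2d}$ for deep $w$. The last assertion follows by Fourier inversion and dominated convergence, with $1/D_n$ the absolute determinant of $\zeta\mapsto q_\zeta^n(T_n)$.
\end{proof}

Let $H_1=\ker Q$ and $H_2=H_1^\perp$. Then $A$ maps $H_1$ isometrically onto a subspace $F_1$ of $F$.

\begin{lem}\label{onto}
We have $r\in F_1$. If all $p_n=p$, then $F_1=F$ and $A$ vanishes on $H_2$.
\end{lem}

\begin{proof}
Take $q_n=r^{p_n}$ and $q=r$ for the first claim, and $q_n=q\in F$ for the second. In both cases $q_n\to q$, $q_n(T_n)\to0$ and $I_0^{T_n}(q_n)\to I_0^\infty(q)$. By \eqref{theta}, these properties persist when the $B_0$ coordinates of $q_n(T_n)$ are replaced by zero. The new solutions have the form $q^n_{\zeta_n}$, and any limit point $\zeta$ of $\zeta_n$ has $A\zeta=q$ and $Q(\zeta)=0$. A contraction that maps $H_1$ isometrically onto its whole target vanishes on $H_1^\perp$.
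\end{proof}

Thus when all $p_n=p$, we may write \eqref{limit} as $(Z,\sqrt W\,\Gamma,V_B(\infty))$, with $\Gamma$ standard Gaussian on $H_2$. If $\phi_\sigma$ is the density of $\sqrt\sigma\,\Gamma$, then
\begin{equation}\label{product}
g_{s,w}(z,\eta,k)=f_{s,w}(z,k)\,\phi_{1+z(r)}(\eta)\qquad\text{when } z(r)>-1.
\end{equation}

\section{Paths near a neutral face}\label{sec-neutral}

Fix a neutral class $N$. Call a step {\em inner} if its color is in $N$, and {\em outer} otherwise. Let $G_k$ be the number of inner steps before the $k$th outer step.

\begin{lem}\label{halve}
Under the bridge to any $v$ with $J_N(v)\ge K\geq1$, the probability that $G_1+\dots+G_K\ge L$ is at most $C^Ke^{-\eps L/K}$.
\end{lem}

\begin{proof}
A path is determined by the sequence of its inner colors, the sequence of its outer colors, and the $G_k$. Replace $G_k$ by $\lfloor G_k/2\rfloor$ for $k\le K$, and keep the other data. This map is at most $2^K$-to-one.

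By $(\star)$, each of the first $K$ outer steps loses at most a constant factor in weight, and later outer steps are unaffected. Each time an outer step is moved ahead of an inner step, the weight of the latter, which is at most $CK$, increases by at least a positive constant. This happens at least $L/2$ times. So the weight of the path is multiplied by at least $C^{-K}e^{\eps L/K}$.
\end{proof}

\begin{cor}\label{tight}
{\rm(a)} Under any central measure, almost every path with $J_N(x_n)\to\infty$ has $\liminf J_N(x_n)/n>0$.

{\rm(b)} Under a limit of bridges to vertices with $J_N\ge K$, almost every path has at least $K$ outer steps.
\end{cor}

\begin{proof}
(a) Take $L$ to be a large multiple of $K^2$. The Borel--Cantelli lemma gives $KG_K\le G_1+\dots+G_{2K}\le CK^2$ for large $K$.

(b) The variable $G_K$ is tight under these bridges.
\end{proof}

\begin{prop}\label{captured}
The ergodic measures under which $J_N(x_n)$ is bounded correspond one-to-one to the $p\in\cE$ captured by $N$. The measure corresponding to $p$ has all the limit properties stated in Theorem \ref{main}.
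\end{prop}

\begin{proof}
Let $u$ be a vertex vanishing on $N$, and let $\alpha$ be a probability vector on $N$. The {\em face} of $u$ is the set of vertices equal to $u$ off $N$. Let $v_n$ tend to infinity in this face, with $v_n/|v_n|\to\alpha$. Within the face, path counts are weighted multinomial coefficients. So for $w$ in the face,
\[
\frac{\dim(w,v_n)}{\dim(u,v_n)}\to\prod_{j\in N}\Big(\frac{\alpha_j}{\ell_j(u)}\Big)^{w_j}.
\]
By Corollary \ref{tight}(b), under any limit of the bridges to $v_n$ almost every path enters the face. The limit is therefore determined by $(u,\alpha)$. Call it $\mu_{u,\alpha}$.

Under $\mu_{u,\alpha}$, steps in the face are independent with law $\alpha$, and colors $j\in N$ with $\alpha_j=0$ never occur. So almost every path is itself a sequence like $v_n$, and $\mu_{u,\alpha}$ is ergodic by \eqref{ratio}. Conversely, \eqref{ratio} along a subsequence shows that every ergodic measure with $J_N$ bounded is some $\mu_{u,\alpha}$.

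By Lemma \ref{dich}(c), every limit point $p$ of $p(v_n)$ is captured by $N$ and satisfies
\begin{equation}\label{ua}
m_j(\infty)=u_j\quad(j\notin N),\qquad m(t)=\alpha t+O(1).
\end{equation}
Two points satisfying \eqref{ua} have the same support, and the same limits $y_j(\infty)=\alpha_j/\ell_j(u)$ for $j\in N$. In the notation of Lemma \ref{pairing}, $\lambda_j\to0$ and $\tilde m_j-m_j$ is bounded for $j\in N$. For $j\notin N$, $\lambda_j=O(t)$ and $\tilde m_j-m_j$ is exponentially small. So $D(t)\to0$, and the two points coincide.

Thus $p(v_n)$ converges to the unique $p$ satisfying \eqref{ua}. Every point of $\cE$ captured by $N$ satisfies \eqref{ua} for exactly one pair $(u,\alpha)$, and the proposition follows.
\end{proof}

\section{Identification of the ergodic measures}\label{sec-proof}

It remains to match the regular points of $\cE$ with the ergodic measures under which every $J_N$ tends to infinity. A color that is never used, or has $p_j=0$, can be deleted without affecting $(\star)$. So we need only consider positive $p$, and measures that use every color. A central measure whose paths are eventually deep is determined by the values of $h$ on deep vertices, even if these are known only up to a common factor.

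In the setting of Theorem \ref{llt}, let $p_n$ be positive and let $v_n$ be vertices with $|v_n|/T_n\to1$. By \eqref{formula}, for deep $w$,
\begin{equation}\label{kernel}
\frac{\dim(w,v_n)}{\dim(0,v_n)}=L_n\Big(p^wg_{0,w}(X_n(v_n),(v_n)_{B_0})+o(1)\Big),
\end{equation}
where $L_n=1/(D_nP_0^{p_n}(V(T_n)=v_n))$ does not depend on $w$.

\subsection{Construction}
Let $p\in\cE$ be regular and positive, and put $u=m_B(\infty)$. Let $v_T$ equal $u$ on $B$ and $\lfloor m(T)\rfloor$ off $B$. Choose $T_n\to\infty$ so that Theorem \ref{llt} applies with $p_n=p$ and the bridges to $v_{T_n}$ converge. By \eqref{small}, $X_n(v_{T_n})\to0$. By \eqref{kernel}, \eqref{product} and Proposition \ref{density}(b), the limit measure has
\begin{equation}\label{hp}
h(w)=L\,p^wf_w(0,u)\qquad\text{for deep }w,
\end{equation}
with a finite constant $L$. By Corollary \ref{tight}(b), every $J_N$ tends to infinity under it. So $L>0$, and \eqref{hp} determines the measure. We call it $\mu_p$. By Proposition \ref{density}(b), $h$ is positive at some vertex with all coordinates positive.

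Fix a deep $w$ with $h(w)>0$. Let $\hat P$ be the law of the process $V$ that starts at $w$ and follows the Markov chain $\mu_p$, stepping at the times of an independent Poisson process of rate $1$. Compute the limit of $P_w(V(t)=w'\mid V(T_n)=v_{T_n})$ once by Lemma \ref{count} and once by Theorem \ref{llt}. This gives
\begin{equation}\label{hat}
\hat P(V(t)=w')=P_w(V(t)=w')\,\frac{f_{t,w'}(0,u)}{f_w(0,u)}.
\end{equation}

\begin{lem}\label{gauss}
Along any sequence $T_n$ to which Theorem \ref{llt} applies with $p_n=p$, the law of $(X_n(V(T_n)),V_B(T_n))$ under $\hat P$ converges to that of $(0,\Gamma,u)$.
\end{lem}

\begin{proof}
Put $\Xi_n=\zeta\cdot X_n(V(T_n))+\theta'\cdot V_B(T_n)$ and $\Xi=Z(q)+\theta\cdot(V_B(\infty)-u)$. By \eqref{hat} and Fourier inversion, with suitably normalized measures,
\[
f_w(0,u)\,\hat Ee^{i\Xi_n}=\int_F\int_{[-\pi,\pi]^B}E_we^{i\Xi_n+i\Xi}\,d\theta\,dq .
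\]
Fubini's theorem applies because \eqref{fourier} has an integrable bound common to all deep vertices.

Under $P_w$, the process $V-w$ is a superposition of a Poisson process of families. Up to constants, $\Xi_n$ is a sum over these families and $\Xi$ is a limit of such sums. The inequality $1-\cos(a+b)\ge\frac12(1-\cos b)-\frac12a^2$ therefore gives
\[
|E_we^{i\Xi_n+i\Xi}|\le|E_we^{i\Xi}|^{1/2}\exp(\tfrac12\operatorname{Var}\Xi_n).
\]
The variances are bounded, so by \eqref{fourier} we may pass to the limit under the integral. By Theorem \ref{llt}, the limit is the inversion integral, at $(0,u)$, of the continuous integrable function
\[
f_w(z,k)\exp\big(iz(A\zeta)+i\theta'\cdot k-\tfrac12(1+z(r))Q(\zeta)\big).
\]
Hence $\hat Ee^{i\Xi_n}\to e^{i\theta'\cdot u-Q(\zeta)/2}$.
\end{proof}

\begin{cor}\label{centered}
Let $T_n\to\infty$, and let $q_n$ be solutions with $I_0^{T_n}(q_n)$ bounded. Along a subsequence, the law of $Z_{T_n}(q_n)$ under $\hat P$ converges to a centered, possibly degenerate, Gaussian law.
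\end{cor}

\begin{proof}
Write $q_n=q^n_{\zeta_n}+q^{\theta_n}$ with $\theta_n=q_n(T_n)_B$. For $j\in B$ we have $m_j(\infty)\ge1$, so Lemma \ref{linear}(a) shows that $\theta_n$ is bounded. By \eqref{theta}, so is $\zeta_n$. Now apply Lemma \ref{gauss}, noting that $m_B(T_n)\to u$.
\end{proof}

\begin{prop}\label{erg}
The measure $\mu_p$ is ergodic, and $(x_n-m(n))/n\to0$ in $\mu_p$-probability. Distinct regular positive points of $\cE$ give distinct measures.
\end{prop}

\begin{proof}
Let $w_1,w_2$ be deep, with $h(w_2)>0$. By Lemma \ref{gauss}, \eqref{kernel} and \eqref{product},
\[
\frac{\dim(w_1,V(T_n))}{\dim(w_2,V(T_n))}\to\frac{h(w_1)}{h(w_2)}\qquad\text{in $\hat P$-probability}.
\]
Almost every path passes through a deep vertex $w$ with $h(w)>0$. So almost every $h_x$ is proportional to $h$ on deep vertices. The paths of almost every ergodic component are eventually deep, so that component is $\mu_p$.

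Lemma \ref{linear}(c) and Corollary \ref{centered} give $V(T)=W_Tm(T)+o(T)$ in $\hat P$-probability. Since $|V(T)|/T\to1$, we get $V(T)=m(T)+o(T)$. The law of large numbers for the clock transfers this to $x_n$.

Suppose now that $\mu_p=\mu_{\tilde p}$ with $p\ne\tilde p$, and take $\lambda$ and $D$ from Lemma \ref{pairing}. Let $q$ be the solution for $p$ with $q(T)=\lambda(T)$. We claim that
\begin{equation}\label{ID}
I_0^T(q)\le CD(T)^2\qquad\text{for }T\ge1.
\end{equation}
Put $f=e^\lambda-1-\lambda$. By \eqref{Dprime}, $\int_0^T\sum m_j'f_j\le D(T)$. The difference $\lambda-q$ satisfies the equation of Lemma \ref{linear}(b) with this $f$, so $|\lambda-q|\le CD(T)/(1+t)$.

Next, $|\lambda'|\le C|\tilde y-y|$ and $(\sqrt{\tilde y_j}-\sqrt{y_j})^2\le y_jf_j$. By \eqref{reg} and the Cauchy--Schwarz inequality, $|\lambda|\le C+CD(T)^{1/2}$ on $[0,T]$. Since $\lambda_j^2\le C(1+|\lambda_j|)f_j$ and $D(T)\ge D(1)>0$, the claim follows.

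The same bound holds for $\tilde p$, and the two points share the same $\hat P$. By Corollary \ref{centered}, along some sequence of times both
\[
\frac{\lambda(T)\cdot(V(T)-m(T))}{D(T)}\qquad\text{and}\qquad\frac{\lambda(T)\cdot(V(T)-\tilde m(T))}{D(T)}
\]
converge in law to centered Gaussian variables. But their difference is identically $1$, a contradiction.
\end{proof}

\subsection{Completeness of the list}

\begin{prop}\label{complete}
Let $\mu$ be an ergodic measure that uses every color, and under which every $J_N$ tends to infinity. Then $\mu=\mu_p$ for a regular positive $p\in\cE$. Moreover $p(x_n)\to p$ and $x_n\to m^p(\infty)$ almost surely.
\end{prop}

\begin{proof}
By ergodicity, $x_n$ tends almost surely to a constant $u\in\{1,2,\dots,\infty\}^d$. Fix a path for which this, \eqref{ratio} and Corollary \ref{tight}(a) hold. By Lemma \ref{dich}(b), the points $p_n=p(x_n)$ are uniformly regular on $[0,n]$. Let $p$ be any limit point, necessarily regular. Apply Theorem \ref{llt} along a subsequence with $T_n=n$. Here $B_0=\{j:u_j<\infty\}$ and $X_n(x_n)=0$. Write $g(w)=g_{0,w}(0,u_{B_0})$.

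Consider the first vector in \eqref{limit}. Its $H_1$ component is $Z|_{F_1}$. Given $V$, its $H_2$ component is a nondegenerate Gaussian vector whenever $W>0$. By Lemma \ref{onto}, $z(r)=0$ on the annihilator $F_1^\perp\subset F^*$. Write the density of \eqref{limit} almost everywhere as an integral of conditional densities, and approach the origin using Fatou's lemma. This yields, for deep $w$,
\begin{equation}\label{lower}
g(w)\ge\sum_{k\in\Z_+^B}\pi(k)\int_{F_1^\perp}f_w(z,k)\,\omega(z)\,dz .
\end{equation}
Here $\omega$ is positive, continuous and independent of $w$. The number $\pi(k)$ is the probability that independent Poisson variables with means $\kappa_j$ equal $u_j-k_j$ for all $j\in B_0$. If $F_1^\perp=0$, the integral is evaluation at $0$.

Call $k$ {\em allowed} if $k_j=\lfloor m_j(\infty)\rfloor$ for all $j\in B_0$. Then $\pi(k)>0$. Take the allowed $k$ that vanishes on $B\setminus B_0$. It vanishes wherever $p$ does, so Proposition \ref{density}(b) gives a deep $w$ with $p^wg(w)>0$. Hence the numbers $L_n$ in \eqref{kernel} converge to a finite $L$, and
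\[
h(w)=L\,p^wg(w)\qquad\text{for deep }w.
\]
Since $h$ is positive at deep vertices with all coordinates positive, $L>0$ and $p$ is positive.

Now let $k$ be any allowed vector, let $O$ be a ball about $0$ in $F_1^\perp$, and put
\[
h_O(w)=p^w\int_Of_w(z,k)\,\omega(z)\,dz.
\]
This function is harmonic on deep vertices by Proposition \ref{density}(a), and $h_O\le Ch$ by \eqref{lower}. So $h_O(x_n)/h(x_n)$ is a bounded martingale once the path is deep. Its limit is a tail variable, hence constant, and so $h_O$ is a multiple of $h$. Shrinking $O$, we find that $p^wf_w(0,k)$ is a multiple of $h(w)$ on deep vertices.

But $f_w(0,k)$ vanishes unless $w_B\le k$, and it is positive for some $w$ with $w_B=k$. Therefore $u_B=k$. This shows that $B=B_0$, and that
\[
u_j=\lfloor m_j(\infty)\rfloor\le m_j(\infty)\le u_j\qquad(j\in B).
\]
Thus $m(\infty)=u$ and $p\in\cE$, and $\mu=\mu_p$ by \eqref{hp}. By Proposition \ref{erg}, $p(x_n)$ has no other limit point.
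\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{full}]
Lemma \ref{dich}(a) and Propositions \ref{captured}, \ref{erg} and \ref{complete} give a bijection $p\mapsto\mu_p$ from $\cE$ onto the ergodic measures, with the stated limit properties. If $p(x_n)\to p$ under some central measure, then almost all of its ergodic components equal $\mu_p$.

An ergodic measure is fully supported exactly when all coordinates tend to infinity. In both the regular and the captured case, $m_j(\infty)=\infty$ is equivalent to $\int_0^\infty t\,y_j\,dt=\infty$.
\end{proof}

\section{Singularity of the spectrum}\label{sec-sing}

We prove Theorem \ref{sing}. Put $S_k(z)=1+z+\dots+z^{k-1}$.

\begin{lem}\label{dirichlet}
Let $k_l\ge2$ and $a_l\geq 1$ be finitely many integers with $a_{l+1}\ge k_la_l$. Then, with an absolute constant $C_0$,
\[
\int_0^1\prod_l|S_{k_l}(e^{2\pi ia_l\theta})|\,d\theta\le\prod_lC_0\log k_l .
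\]
\end{lem}

\begin{proof}
The $l$th factor is at most $g_l(\theta)=\min(k_l,1/(2\|a_l\theta\|))$, where $\|\cdot\|$ is distance to $\Z$. The function $g_l$ has mean at most $C\log k_l$ on any interval of length at least $1/a_l$. It varies by a factor of at most $3$ on intervals of length $1/(k_la_l)$, and this length is at least $1/a_{l+1}$. Covering by such intervals and using downward induction on $l$, we see that $\prod_{l'\ge l}g_{l'}$ has mean at most $\prod_{l'\ge l}C_0\log k_{l'}$ on any interval of length at least $1/a_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
Since $R\ne0$, condition $(\star)$ shows that no row of $R$ vanishes. So the multiplicities along almost every path tend to infinity. In particular the adic transformation is invertible almost everywhere. Let $\mathcal U$ be composition with its inverse. Choose $M\geq2$ so that $d\,(C_0\log k)^{1/2}k^{-1/4}\le1/2$ for all $k\ge M$.

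Fix a cylinder of length $n$. Let $f_L$ be the indicator of those of its paths whose edges between levels $n$ and $L$ all have multiplicity at least $M$, and let $f=\lim_L f_L$. As $n$ and the cylinder vary, these functions $f$ span a dense subspace of $L^2$. It suffices to show that each has singular spectral measure.

Sort the paths counted by $f_L$ according to their vertices $v_n,\dots,v_L$. There are at most $d^{L-n}$ possibilities. Let $k_l$ be the number of edges from $v_l$ to $v_{l+1}$, and let $a_l=\dim(0,v_l)$, so that $a_{l+1}\ge k_la_l$. Because parallel edges are consecutive, the corresponding part of $f_L$ is a power of $\mathcal U$ applied to
\[
\prod_{l=n}^{L-1}S_{k_l}(\mathcal U^{a_l})\,1_\Omega,
\]
where $\Omega$ is the cylinder of the minimal path to $v_L$. Clearly $\mu(\Omega)\le\prod_l k_l^{-1}$.

For $g\in L^2$, let $\varrho(g)$ be the square root of the density of the absolutely continuous part of its spectral measure. Then $\varrho$ is pointwise subadditive, $\int\varrho(g)\le\|g\|_2$, and $\varrho(P(\mathcal U)g)=|P|\varrho(g)$ for polynomials $P$. By the Cauchy--Schwarz inequality and Lemma \ref{dirichlet},
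\[
\int\varrho(f_L)^{1/2}\le\sum_{v_n,\dots,v_L}\ \prod_{l=n}^{L-1}(C_0\log k_l)^{1/2}k_l^{-1/4}\le2^{n-L}.
\]
Hence $\int\varrho(f)^{1/2}\le2^{n-L}+\|f-f_L\|_2^{1/2}\to0$, and $\varrho(f)=0$.
\end{proof}

\section{Examples and remarks}\label{sec-ex}

\begin{rem}
For the Euler graph, $z=y_1-y_2$ is constant. If $z>0$, then $y_2$ decays exponentially, and $y\cdot\ell(m)=1$ gives $1+m_2(\infty)=1/z$. So $\cE$ consists of $z=0$ and $z=\pm1/k$, $k\geq1$. This recovers the list in \cite{GO}, and only $z=0$ has full support.
\end{rem}

\begin{rem}
Let $\ell_1=\ell_2=1+v_1+kv_2$ with $k>1$, which is an unbalanced scheme. For positive $p$ the ratio $y_2/y_1^k$ is constant and $y_1\sim1/t$. If $k\le2$, every positive $p$ gives a fully supported ergodic measure, and $x_n/n\to(1,0)$ in probability under all of them. If $k>2$, there is no fully supported ergodic measure.
\end{rem}

\begin{rem}
An ergodic measure need not have frequencies. Let $c=(1,1,1)$, and let $R$ have rows $(2,1,3)$, $(3,2,1)$, $(1,3,2)$. Then $|y|=1/(1+2t)$, and $\eta=y/|y|$ has constant product $\eta_1\eta_2\eta_3$. So every positive $p$ gives a fully supported measure. Unless $p$ is the center of $\Delta$, the vector $\eta$ is a nonconstant periodic function of $\log(1+2t)$. If $m(t)/t$ converged, so would $t^{-1}\int_0^t\eta$, which is impossible. Hence $x_n/n$ diverges $\mu_p$-almost surely.
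\end{rem}

\begin{rem}
We have not treated zero patterns other than $(\star)$, such as triangular or cyclic matrices. For these, Lemma \ref{dich} fails, and we do not know in general whether Theorem \ref{main} remains true. Theorem \ref{sing} does not exclude eigenvalues, and we do not settle whether the Euler adic is weakly mixing.
\end{rem}

\end{document}
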